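# The volume of small Grassmannian balls from Euler's beta integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Rider and Liu found the first two terms of the volume of a small chordal ball in a real or complex Grassmannian, where the centre may have a different dimension from the points of the ball. We prove their theorem, for all parameters, by a short induction on the codimension. The proof follows the density of one real random variable, and each step is one application of Euler's beta integral. It uses no joint density of angles or matrix entries, no Selberg integral and no determinant. Adding a weight to the same induction gives the exact cases of the formula and two-sided bounds for all radii up to 1.

## 1. The theorem and earlier proofs

Let $\mathbb L=\mathbb R$ with $\beta=1$, or $\mathbb L=\mathbb C$ with $\beta=2$. Let $\mathcal G_{n,k}$ be the set of $k$-dimensional subspaces of $\mathbb L^n$, with its invariant probability measure $\mu$. Fix $1\le p\le q\le n$. If $P\in\mathcal G_{n,p}$ and $Q\in\mathcal G_{n,q}$ have principal angles $\theta_1,\dots,\theta_p$, their chordal distance is defined by
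$$d(P,Q)^2=\sum_{i=1}^p\sin^2\theta_i .$$

Write $B(\delta)$ for $\{Q:d(P,Q)\le\delta\}$ with $P$ fixed, or for $\{P:d(P,Q)\le\delta\}$ with $Q$ fixed. These two sets have the same measure, whatever the centres. Indeed, $d(P,gQ)=d(g^{-1}P,Q)$ for every orthogonal or unitary matrix $g$, and Haar measure is invariant under inversion.

Put
$$\alpha=\frac{\beta p}{2},\qquad \nu=\nu_q=\alpha(n-q),\qquad a=a_q=\frac\beta2(q-p+1)-1 .$$
Constants in $O(\cdot)$ depend only on $n,p,q,\beta$.

**Theorem 1** (Dai–Rider–Liu [1, Theorem 1]). *For $0<\delta\le1$,*
$$\mu(B(\delta))=c\,\delta^{\beta p(n-q)}\left(1-\frac{a\nu}{\nu+1}\,\delta^2+O(\delta^4)\right),$$
*where*
$$c=\frac1{\Gamma(\nu+1)}\prod_{i=1}^{p}\frac{\Gamma(\frac\beta2(n-i+1))}{\Gamma(\frac\beta2(q-i+1))}
=\frac1{\Gamma(\nu+1)}\prod_{i=1}^{n-q}\frac{\Gamma(\frac\beta2(n-i+1))}{\Gamma(\frac\beta2(n-p-i+1))}. \tag{1}$$

This is the chief result of [1] and the basis of its quantization bounds. There the error is stated as $o(\delta^2)$, and the two products are assigned to the cases $p+q\le n$ and $p+q\ge n$. In fact the products always agree: with $G_k=\prod_{j=1}^k\Gamma(\beta j/2)$, both equal $G_nG_{q-p}/(G_qG_{n-p})$.

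### Previous work

**Joint density of the angles.** The original proof, given in [2], starts from the joint density of the principal angles [3]. It evaluates Selberg-type multiple integrals for $q\le n/2$, and reaches the other parameter ranges through orthogonal complements.

The most concise version of this route that I know is in Forrester and Kumar [4, §3.1]. They rescale the joint density and obtain the constant as the ratio of a fixed-trace Laguerre integral to a Selberg integral. Using Jack polynomials, they also find the whole power series. The exact power law for $a=0$ appears in quantum transport [5]. Over $\mathbb C$, Pitaval, Wei, Tirkkonen and Corander [6] use the joint density to treat all radii.

**Density of a matrix block.** The distance $d$ is distributed as the Frobenius norm of an $(n-q)\times p$ block $X$ of a Haar matrix. This block has density proportional to $\det(I-X^*X)^a$; see Collins [7] and Forrester [8]. Once this density and its normalizing constant are known, Theorem 1 follows by polar coordinates, so the work lies in proving them. This can be done with Ingham–Siegel integrals or Wishart matrices. It can also be done one row at a time, with a linear change of variables and a determinant identity at each step.

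**Tubes.** The tubular neighbourhood theorem and the known volumes of Grassmannians give the leading term. Pfitscher and Yu [9, Lemma 2.4] carry this out for the geodesic distance over $\mathbb R$. That argument does not identify the second coefficient.

### What is new

The contribution is the proof in Section 2. The first two routes above determine a multivariate law and then integrate it. We show that, to the order required, the law of the single number $d^2$ satisfies a closed recursion in $q$. Apart from $d^2$, the angles enter through one auxiliary variable, and we need only an obvious bound on it and its mean, which symmetry supplies. Both coefficients then come from the same one-dimensional integral, for both fields and all dimensions. I have not found this argument in the literature.

Removing one random direction at a time is a classical device. It underlies the factorization of Wilks's statistic into independent beta variables [10, Chapter 8], Neretin's integrals over unitary groups [11], and the matrix model of Edelman and Sutton [12]. No result of these works, or of any other paper cited above, is used in the proofs.

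## 2. Proof of Theorem 1

If $q=n$, then $d=0$, $\nu=0$ and $c=1$, so there is nothing to prove. Assume $q<n$. Fix $P$, and let $\Pi$ be the orthogonal projection onto $P$.

### Three textbook facts

**Principal angles.** The numbers $\cos\theta_i$ are the singular values of $\Pi:Q\to P$. (The recursive definition of the angles in [1] is the variational definition of these singular values.) Thus, in suitable orthonormal bases of $Q$ and $P$,
$$\Pi u=(u_1\cos\theta_1,\dots,u_p\cos\theta_p)\qquad(u\in Q). \tag{2}$$
Taking the trace of the form $|\Pi u|^2$ shows that, for every orthonormal basis $(e_j)$ of $Q$,
$$d(P,Q)^2=p-\sum_j|\Pi e_j|^2. \tag{3}$$

**Euler's integral.** For $r,t>0$ put $h_r(t)=t^{r-1}/\Gamma(r)$. Then
$$\int_0^t h_r(t-s)\,h_{r'}(s)\,ds=h_{r+r'}(t). \tag{4}$$

**A random unit vector.** Let $u$ be a uniform unit vector in $\mathbb L^{q+1}$, and write $(u_1,\dots,u_p)=\sqrt b\,v$ with $|v|=1$. Then $v$ is uniform on the unit sphere of $\mathbb L^p$. The variable $b$ is independent of $v$ and has the beta density
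$$\kappa_q\,h_\alpha(x)(1-x)^{a}\quad(0<x<1),\qquad \kappa_q=\frac{\Gamma(\frac\beta2(q+1))}{\Gamma(\frac\beta2(q+1-p))}. \tag{5}$$
To see this, write $u=g/|g|$ with $g$ a standard Gaussian vector. Then $b=Y/(Y+Z)$, where $v,Y,Z$ are independent and $Y,Z$ are gamma variables of shapes $\alpha$ and $a+1$. Substituting $(Y,Z)=(rb,r(1-b))$ and integrating out $r$ gives (5).

### Step 1: remove one random direction

Choose $Q'$ uniformly in $\mathcal G_{n,q+1}$, and then a uniform unit vector $u\in Q'$. By invariance, $Q=Q'\cap u^\perp$ is uniform in $\mathcal G_{n,q}$. Put
$$S=d(P,Q')^2,\qquad T=d(P,Q)^2 .$$
An orthonormal basis of $Q$ together with $u$ is an orthonormal basis of $Q'$. Hence (3) gives $T=S+|\Pi u|^2$.

From now on, $\theta_i$ denotes the principal angles of $P$ and $Q'$. Given $Q'$, write $u$ in the coordinates (2) for $Q'$, and define $b$ and $v$ as above. Then $Q',b,v$ are independent, and
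$$T=S+(1-W)\,b,\qquad W=\sum_{i=1}^p|v_i|^2\sin^2\theta_i . \tag{6}$$
We have $|v_i|^2\le1$, and $\mathbb E|v_i|^2=1/p$ by symmetry. Therefore
$$0\le W\le S,\qquad \mathbb E[W\mid Q']=S/p . \tag{7}$$

### Step 2: induct

Let $C_q=\kappa_q\kappa_{q+1}\cdots\kappa_{n-1}$. We prove by downward induction on $q$ that, on $[0,\frac12]$, the law of $T$ has a density
$$f_q(t)=C_q\,h_{\nu_q}(t)\,\bigl(1-a_qt+O(t^2)\bigr). \tag{8}$$

If $q=n-1$, then $Q'=\mathbb L^n$ and $T=b$, so (8) follows from (5).

Let $q<n-1$, and condition on $Q'$ and $v$. Since $T\ge S$, only $S\le\frac12$ matters. By (5) and (6), the conditional density of $T$ vanishes for $t\le S$, and for $S<t\le\frac12$ it equals
$$\kappa_q\,h_\alpha(t-S)\,(1-W)^{-\alpha}\left(1-\frac{t-S}{1-W}\right)^{a}.$$
Because $0\le W\le S<t$, both $W$ and $(t-S)/(1-W)$ lie in $[0,t]$. By Taylor's formula, this density is
$$\kappa_q\,h_\alpha(t-S)\,\bigl(1+\alpha W-a(t-S)+O(t^2)\bigr),$$
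uniformly in $Q'$ and $v$.

Average over $v$. By (7), this replaces $\alpha W$ by $\frac\beta2S$. Then average over $S$, whose density is $f_{q+1}$. Since $\nu_{q+1}=\nu-\alpha$ and $a_{q+1}=a+\frac\beta2$, we obtain
$$f_q(t)=C_q\int_0^t h_\alpha(t-s)\,h_{\nu-\alpha}(s)\Bigl[1+\tfrac\beta2s-a(t-s)-\bigl(a+\tfrac\beta2\bigr)s+O(t^2)\Bigr]ds .$$
The terms in $s$ cancel, and the bracket is $1-at+O(t^2)$. Euler's integral (4) now gives (8).

### Step 3: integrate

For $\delta^2\le\frac12$,
$$\mu(B(\delta))=\int_0^{\delta^2}f_q(t)\,dt=\frac{C_q}{\Gamma(\nu+1)}\,\delta^{2\nu}\left(1-\frac{a\nu}{\nu+1}\,\delta^2+O(\delta^4)\right).$$
Here $2\nu=\beta p(n-q)$, and $C_q$ is the second product in (1). The range $\frac12<\delta^2\le1$ is covered by enlarging the implied constant. This proves Theorem 1. ∎

## 3. The exact cases and explicit bounds

Corollaries 1 and 2 of [1] are obtained there by tracking higher-order terms in the original proof. To show that the new proof loses neither of them, we derive them from the same recursion (6). This section is not needed for Theorem 1.

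Let $D$ be the product of the squared cosines of the principal angles of $P$ and $Q$. Define $D'$ in the same way for $P$ and $Q'$.

**Proposition 2.** *Let $p\le q<n$. Then $D>0$ almost surely. For every Borel function $\varphi:[0,\infty)\to[0,\infty]$ that vanishes on $(1,\infty)$,*
$$\mathbb E\bigl[\varphi(T)\,D^{-a}\bigr]=C_q\int_0^1\varphi(t)\,h_\nu(t)\,dt. \tag{9}$$

*Proof.* Put $A=\operatorname{diag}(\cos\theta_1,\dots,\cos\theta_p)$. Then $D'=\det A^2$, $\Pi u=\sqrt b\,Av$ and $1-W=|Av|^2$.

By (2), $D$ is the determinant of the operator $\sum_j(\Pi e_j)(\Pi e_j)^*$ on $P$, where $(e_j)$ is any orthonormal basis of $Q$. Adding the term $(\Pi u)(\Pi u)^*$ gives the corresponding operator for $Q'$, which is $A^2$. Hence
$$D=\det\bigl(A(I-b\,vv^*)A\bigr)=(1-b)\,D'. \tag{10}$$
This is Wilks's factorization.

Again we use downward induction on $q$. If $q=n-1$, then $T=b$ and $D=1-b$, so both assertions follow from (5).

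Let $q<n-1$. Almost surely $D'>0$ by induction, so $A$ is invertible, $W<1$ and $D>0$. In polar coordinates on $\mathbb L^p=\mathbb R^{\beta p}$, the mean of $|Av|^{-\beta p}$ over $v$ is the volume of the ellipsoid $\{x:|Ax|\le1\}$ divided by the volume of the unit ball. Therefore
$$\mathbb E\bigl[(1-W)^{-\alpha}\mid Q'\bigr]=\prod_{i=1}^p(\cos\theta_i)^{-\beta}=(D')^{-\beta/2}. \tag{11}$$

By (10), the weight $D^{-a}$ cancels the factor $(1-x)^a$ in (5). The substitution $t=S+(1-W)x$ then gives
$$\mathbb E\bigl[\varphi(T)D^{-a}\mid Q',v\bigr]=\kappa_q\,(D')^{-a}(1-W)^{-\alpha}\int_S^{S+1-W}\varphi(t)\,h_\alpha(t-S)\,dt .$$
Since $S+1-W\ge1$, the integral equals $\psi(S)$, where
$$\psi(s)=\int_s^\infty\varphi(t)\,h_\alpha(t-s)\,dt .$$
This function also vanishes on $(1,\infty)$. Applying (11), the induction hypothesis and (4) in turn,
$$\mathbb E\bigl[\varphi(T)D^{-a}\bigr]=\kappa_q\,\mathbb E\bigl[\psi(S)(D')^{-a_{q+1}}\bigr]=C_q\int_0^1\psi(s)\,h_{\nu-\alpha}(s)\,ds=C_q\int_0^1\varphi(t)\,h_\nu(t)\,dt .$$
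All integrands are nonnegative, so the changes in the order of integration are justified. ∎

**Corollary 3.** *For $1\le p\le q\le n$ and $0<\delta\le1$, the ratio*
$$\frac{\mu(B(\delta))}{c\,\delta^{\beta p(n-q)}}$$
*lies between $1$ and $(1-\delta^2)^a$. Here $0^0=1$, and $0^a=\infty$ if $a<0$. In particular,*
$$\mu(B(\delta))=c\,\delta^{\beta p(n-q)}$$
*when $a=0$, that is, when $\mathbb L=\mathbb C$ and $q=p$, or $\mathbb L=\mathbb R$ and $q=p+1$.*

*Proof.* For $q=n$ the ratio is $1$. For $q<n$, take $\varphi$ in (9) to be the indicator of $[0,\delta^2]$. This gives
$$\mathbb E\bigl[D^{-a}\,\mathbf 1_{\{T\le\delta^2\}}\bigr]=c\,\delta^{2\nu}.$$
The inequality $\prod(1-x_i)\ge1-\sum x_i$ for $x_i\in[0,1]$ shows that $1-T\le D\le1$. So on the event $\{T\le\delta^2\}$, the number $D^a$ lies between $1$ and $(1-\delta^2)^a$. The claim follows from
$$\mu(B(\delta))=\mathbb E\bigl[D^a\cdot D^{-a}\,\mathbf 1_{\{T\le\delta^2\}}\bigr].\qquad∎$$

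The exact cases are Corollary 1 of [1]. The bounds imply Corollary 2 of [1], which has the exponent $pa$ in place of $a$. Proposition 2 and this sharpening can also be read off from the multivariate densities described in Section 1, so I claim no novelty for their statements.
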